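\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title{Energy cascade for the BBM equation : Unbounded Sobolev orbits on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Benjamin-Bona-Mahony equation on the circle has smooth solutions which are unbounded in $H^s$ for every $s>1$. This happens for all the non constant smooth data $u_0$ such that $1+u_0$ is odd. The growth is polynomial, and along a set of times of density one the whole energy goes to infinite frequencies.
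\end{abstract}

\tableofcontents

\section{Introduction}

Non linear waves confined to a bounded domain are expected to transfer their energy toward shorter and shorter wavelengths. When the conserved energy is at the level of $H^1$, such a transfer shows in the growth of the $H^s$ norms for $s>1$. Bourgain asked in \cite{Bou} whether these norms can be unbounded along a single solution of a Hamiltonian equation, his main example being the defocusing Schr\"odinger equation on a torus.

Growth by an arbitrarily large finite factor was obtained for the cubic Schr\"odinger equation by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Unbounded orbits were then found by Hani for modified non linearities \cite{Hani}, by Hani, Pausader, Tzvetkov and Visciglia on $\R\times\T^d$ \cite{HPTV}, and by G\'erard and Grellier for the cubic Szeg\H{o} equation \cite{GG}. Very recently, Chen constructed infinite cascades for the half-wave equation on the circle and for the cubic Schr\"odinger equation on the square torus \cite{Chen1,Chen2}.

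The subject here is the same question for the Benjamin-Bona-Mahony equation \cite{BBM},
\begin{equation}\label{bbm}
\left\{\begin{array}{ll}
(1-\partial_x^2)\partial_t u+\partial_x\left(u+\frac{u^2}{2}\right)=0, & t\in\R,\ x\in\T=\R/2\pi\Z,\\[2pt]
u|_{t=0}=u_0\in H^s, & s\geq 1,
\end{array}\right.
\end{equation}
with $u$ real valued. Its solutions are global, and both the mean value and the $H^1$ norm are conserved.

To the best of our knowledge, only upper bounds have been available for the higher norms. Polynomial bounds follow from the energy estimates of Tzvetkov \cite{Tz} and of Genovese, Luc\`a and Tzvetkov \cite{GLT}. From the latter, Merino \cite{Mer} derives
$$\|u(t)\|_{H^s}\leq C(1+|t|)^{2(s-1)/3}$$
for $s\geq2$ and data of mean zero. On the line, Wang \cite{Wang} shows that the radius of analyticity is at least $ct^{-2/3}$. These results leave open whether any solution of \eqref{bbm} is unbounded in some $H^s$.

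It is proved below that such solutions exist for every $s>1$, and that a symmetry of the initial datum is enough to produce them. Say that $u_0\in H^1$ is \emph{admissible} if $1+u_0$ is odd and not identically zero. For instance,
$$u_0(x)=-1+\varepsilon\sin x$$
is admissible for every $\varepsilon\neq0$. Call $\Pi_N$ the projector onto the frequencies $|n|\leq N$, and recall that a set $D\subset\R_+$ has density one if $|D\cap[0,T]|/T\to1$.

\begin{theo}\label{cascade}
Let $u_0$ be admissible and let $E=\|1+u_0\|_{H^1}$, so that $\|1+u(t)\|_{H^1}=E$ for all $t$. There is an absolute constant $C$ such that for all $T>0$,
\begin{equation}\label{decay}
\int_0^T\|1+u(t)\|_{L^2}^2\,dt\leq CE^{4/3}T^{1/3}.
\end{equation}
Moreover, there is a set $D$ of density one with the following properties.
\begin{enumerate}
\item When $t\to\infty$ in $D$, $u(t)$ converges uniformly toward $-1$ and
$$\|\Pi_{N(t)}(1+u(t))\|_{H^1}\to0,\qquad N(t)=t^{1/3}(\log t)^{-2}.$$
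\item If $u_0\in H^s$ with $s>1$, then for all $t\in D$,
$$\|1+u(t)\|_{H^s}\geq E^s\left(\frac{t^{1/3}}{\log t}\right)^{s-1}.$$
\end{enumerate}
The exponent $1/3$ in \eqref{decay} cannot be lowered for all admissible data, even if the constant is allowed to depend on $u_0$.
\end{theo}

In particular, no admissible orbit is relatively compact in the energy space. For smoother data, the growth holds at all large times.

\begin{theo}\label{main}
There is an absolute constant $\gamma\in\,]0,\frac13]$ with the following property. Let $k\geq0$ be an integer, let $s>2k+\frac32$ and let $u_0\in H^s$ be admissible. There exist $c,C>0$ such that for all $t$ large enough,
\begin{equation}\label{jets}
|\partial_x^{2k+1}u(t,0)|\geq c\,t^{k+(k+1)\gamma}
\end{equation}
and
\begin{equation}\label{twosided}
c\,t^{\kappa_k(s-1)}\leq\|u(t)\|_{H^s}\leq C\,t^{\frac23(s-1)},\qquad\kappa_k=\frac{2k+(2k+2)\gamma}{4k+1}.
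\end{equation}
\end{theo}

\begin{remark}
One has $\kappa_k>\frac12$ as soon as $(4k+4)\gamma>1$. Hence, for $s$ large, the $H^s$ norm of every smooth admissible solution grows faster than $t^{(s-1)/2}$ by a power of $t$, while no solution grows faster than $t^{2(s-1)/3}$.
\end{remark}

\begin{remark}
Two questions are not answered here. The first is the exact rate of growth. The value $\gamma=\frac13$ would give $\kappa_k=\frac23$ for all $k$, but the proof only yields a small $\gamma$. The second concerns the mean value, which is $-1$ for admissible data. This restriction is necessary for the convergence toward a constant in Theorem \ref{cascade}, see Proposition \ref{mean}. Whether unbounded orbits exist with another mean value, in particular with mean zero, is left open.
\end{remark}

The closest earlier observation is due to Congy, El, Hoefer and Shearer \cite{CEHS}. For odd, step-like data of infinite energy on the line, their numerical and formal study shows oscillations of apparently unbounded wavenumber concentrating near the origin. The idea of following the slope of an odd solution at the origin is classical for wave breaking in the Camassa-Holm equation, see Constantin and Escher \cite{CE}.

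For \eqref{bbm} there is no breaking. The slope at the origin decreases at a speed comparable to $\|1+u\|_{L^2}^2$, and the proofs consist in bounding this decrease from both sides. The conservation of the energy prevents it from being fast, which forces the $L^2$ norm to be small. On the other hand, if the slope were nearly constant on an interval $[T,4T]$, the solution would be too large near the origin for an a priori estimate obtained by the test function method of Mitidieri and Pohozaev \cite{MP}.

\paragraph{Plan of the paper}
In Section 2, the equation is written in an integrated form and the monotone quantity $a(t)$ is defined.

In Section 3, $a(t)$ is bounded from above. This gives Theorem \ref{cascade} except for its last assertion.

Section 4 contains the lower bounds on $a(t)$, and with them the optimality of the exponent $1/3$.

In Section 5, the growth of $a(t)$ is passed on to the higher derivatives and Theorem \ref{main} is proved.

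\section{The flow on odd data}

A vertical shift removes the linear term of the equation and reveals a symmetry. After this shift, the space derivative of the solution is, up to its initial value, the difference of two functions which increase with time.

\subsection{Reduction and invariants}

Functions on $\T$ are seen as periodic functions on $\R$. For $f=\sum f_ne^{inx}$, set $\|f\|_{H^s}^2=2\pi\sum(1+n^2)^s|f_n|^2$.

\begin{definition}
Call $v=1+u$, $v_0=1+u_0$, $E=\|v_0\|_{H^1}$ and
$$P=(1-\partial_x^2)^{-1}\frac{v^2}{2}.$$
\end{definition}

Equation \eqref{bbm} becomes
\begin{equation}\label{ew}
\partial_tv=-\partial_xP,
\end{equation}
which is also known as the equal width equation. The following facts are classical.

\begin{proposition}\label{flow}
Let $s\geq1$ and $v_0\in H^s$. Equation \eqref{ew} has a unique solution $v\in\mathcal C^1(\R,H^s)$ with $v(0)=v_0$. The quantities $\int v$, $\|v\|_{H^1}$ and $\int v^3$ do not depend on time. If $v_0$ is odd, so is $v(t)$.
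\end{proposition}

\begin{proof}
The map $v\mapsto\partial_xP$ is quadratic and continuous on $H^s$, so there is a unique local solution. Its mean value is constant, and
$$\frac{d}{dt}\|v\|_{H^1}^2=-\int v\,\partial_x(v^2)=0,\qquad\frac{d}{dt}\int\frac{v^3}{6}=-\int(P-\partial_x^2P)\,\partial_xP=0.$$
Since $\|\partial_xP\|_{H^s}\leq C\|v\|_{L^\infty}\|v\|_{H^s}\leq CE\|v\|_{H^s}$, the solution is global. Finally, $-v(t,-x)$ is also a solution, and the last claim follows from uniqueness.
\end{proof}

\subsection{An integrated form of the equation}

\begin{definition}
For $t\geq0$, set
$$W(t,x)=\frac12\int_0^tv(\tau,x)^2\,d\tau,\qquad\Psi(t,x)=\int_0^tP(\tau,x)\,d\tau,\qquad a(t)=\Psi(t,0).$$
\end{definition}

As $-\partial_x^2P=v^2/2-P$, differentiating \eqref{ew} gives
\begin{equation}\label{mixed}
\partial_t\partial_xv=\frac{v^2}{2}-P,
\end{equation}
and therefore
\begin{equation}\label{integrated}
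\partial_xv(t)=v_0'+W(t)-\Psi(t).
\end{equation}
This identity holds in $L^2$, and at every point if $s>\frac32$.

\begin{lemma}\label{kernel}
The function $P$ is non negative and satisfies $P(t,x)\leq\cosh(\pi)P(t,0)$ for all $x$. Besides,
\begin{equation}\label{aprime}
\frac{1}{4\sinh\pi}\|v(t)\|_{L^2}^2\leq a'(t)\leq\frac{\cosh\pi}{4\sinh\pi}\|v(t)\|_{L^2}^2,
\end{equation}
and
\begin{equation}\label{harnack}
\frac{a(t)}{2}\leq\Psi(t,x)\leq2a(t)\qquad\text{for }0\leq x\leq\frac12.
\end{equation}
\end{lemma}

\begin{proof}
One has $P=G*(v^2/2)$, where $G$ is the periodic function equal to $\cosh(x-\pi)/(2\sinh\pi)$ on $[0,2\pi]$. The bounds $1\leq2\sinh(\pi)G\leq\cosh\pi$ give all the claims but the last one. Since $|G'|\leq G$, one has $e^{-|x|}G(y)\leq G(x+y)\leq e^{|x|}G(y)$. Hence $e^{-|x|}P(t,0)\leq P(t,x)\leq e^{|x|}P(t,0)$, and \eqref{harnack} follows from $e^{1/2}<2$.
\end{proof}

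Thus $W$, $\Psi$ and $a$ are non negative and non decreasing in time. When $v_0$ is odd, $v(t,0)=0$ and $W(t,0)=0$. If moreover $s>\frac32$, \eqref{integrated} gives
\begin{equation}\label{slope}
\partial_xv(t,0)=v_0'(0)-a(t).
\end{equation}

\section{Escape of the energy}

In \eqref{integrated}, $W$ has to compensate $\Psi$, because $\partial_xv$ is bounded in $L^2$. Near the origin an odd solution is small, and so is $W$, whereas $\Psi$ is comparable to $a$. This limits the size of $a$.

\subsection{Decay of the $L^2$ norm}

\begin{proposition}\label{upper}
Let $v_0\in H^1$ be odd. For all $T>0$,
$$a(T)+\int_0^T\|v(t)\|_{L^2}^2\,dt\leq CE^{4/3}T^{1/3}$$
with an absolute constant $C$.
\end{proposition}

\begin{proof}
By \eqref{aprime}, the two terms are comparable, so it is enough to bound one of them. If $ET\leq8$, the integral is at most $E^2T\leq4E^{4/3}T^{1/3}$.

Suppose that $ET>8$. Since $v(t,0)=0$, the Cauchy-Schwarz inequality gives, for $0\leq x\leq\frac12$,
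$$|v(t,x)|\leq E\sqrt x,\qquad W(T,x)\leq\frac12E^2xT.$$
Integrate \eqref{integrated} over $[0,X]$ with $X\leq\frac12$, and use \eqref{harnack} :
$$\frac X2\,a(T)\leq\int_0^X\Psi(T,x)\,dx=\int_0^XW(T,x)\,dx+v_0(X)-v(T,X)\leq\frac14E^2X^2T+2E\sqrt X.$$
The choice $X=(ET)^{-2/3}\leq\frac14$ yields $a(T)\leq\frac92E^{4/3}T^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cascade}, except for the optimality]
Inequality \eqref{decay} has just been proved. Set
$$D=\{t\geq2\;|\;\|v(t)\|_{L^2}\leq t^{-1/3}\log t\}.$$
For $T\geq2$ and $t\in[T,2T]\setminus D$, one has $\|v(t)\|_{L^2}^2\geq(2T)^{-2/3}(\log T)^2$. By \eqref{decay},
$$|[T,2T]\setminus D|\leq\frac{2CE^{4/3}\,T}{(\log T)^2}.$$
Summing over dyadic values of $T$ shows that $D$ has density one.

The first property follows from
$$\|v\|_{L^\infty}^2\leq2E\|v\|_{L^2},\qquad\|\Pi_Nv\|_{H^1}\leq(1+N^2)^{1/2}\|v\|_{L^2},$$
where the first inequality uses $v(t,0)=0$. The second property follows from the interpolation inequality
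$$E^s=\|v(t)\|_{H^1}^s\leq\|v(t)\|_{L^2}^{s-1}\|v(t)\|_{H^s}.\qedhere$$
\end{proof}

\subsection{Role of the mean value}

The constant $-1$ is the only one which can be approached in this way, with or without symmetry.

\begin{proposition}\label{mean}
Let $u$ be a non constant $H^1$ solution of \eqref{bbm}. If $u(t_n)$ converges weakly in $H^1$ toward a constant for some sequence $(t_n)$, then this constant is $-1$, and so is the mean value of $u_0$.
\end{proposition}

\begin{proof}
The embedding of $H^1$ in $L^\infty$ is compact, so $v(t_n)$ converges uniformly toward a constant $\lambda$. By Proposition \ref{flow}, $\int v=2\pi\lambda$ and $\int v^3=2\pi\lambda^3$ at all times. Therefore
$$\int(v-\lambda)^2(v+2\lambda)=\int(v^3-3\lambda^2v+2\lambda^3)=0.$$
If $\lambda\neq0$, then $v(t_n)+2\lambda$ has a strict constant sign for $n$ large. This forces $v(t_n)\equiv\lambda$, and the solution is constant.
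\end{proof}

\section{Steepening at the origin}

The lower bounds on $a$ come from two estimates of the integral of $v^2$ on a thin rectangle along the line $x=0$. The upper one only involves the increment of $a$. The lower one comes from the shape of the solution near the origin.

\subsection{An a priori bound near the origin}

\begin{lemma}\label{test}
There is an absolute constant $C_0\geq1$ such that for all odd $v_0\in H^1$ and all $X,T>0$,
$$\int_{2T}^{3T}\int_0^Xv^2\,dx\,dt\leq C_0\left(X\big(a(4T)-a(T)\big)+\frac1{XT}\right).$$
\end{lemma}

\begin{proof}
Fix two smooth functions $\chi$ and $\eta$ with values in $[0,1]$. The function $\chi$ is supported in $]1,4[$ and equals $1$ on $[2,3]$. The function $\eta$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty[$. On the rectangle $\mathcal R=[T,4T]\times[0,2X]$, set
$$\varphi(t,x)=\chi(t/T)^2\,\eta(x/X)^2,\qquad\text{so that}\quad|\partial_t\partial_x\varphi|\leq\frac{C}{XT}\,\varphi^{1/2}.$$
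Multiply \eqref{mixed} by $\varphi$ and integrate by parts in $t$, then in $x$. There is no boundary term at $x=0$, because $v(t,0)=0$. This gives
$$\frac12\iint_{\mathcal R}\varphi v^2=\iint_{\mathcal R}\varphi P+\iint_{\mathcal R}v\,\partial_t\partial_x\varphi.$$
By Lemma \ref{kernel}, the first term on the right is at most $2\cosh(\pi)X(a(4T)-a(T))$. The second one is at most
$$\frac14\iint_{\mathcal R}\varphi v^2+\frac{C^2|\mathcal R|}{(XT)^2}=\frac14\iint_{\mathcal R}\varphi v^2+\frac{6C^2}{XT}.$$
Absorb the integral in the left hand side, and use that $\varphi=1$ on $[2T,3T]\times[0,X]$.
\end{proof}

\subsection{Growth of the slope}

\begin{proposition}\label{power}
There is an absolute constant $\gamma\in\,]0,\frac13]$ such that for all odd $v_0\neq0$ in $H^s$, $s>\frac32$, there exists $c>0$ with $a(t)\geq ct^\gamma$ for all $t$ large enough.
\end{proposition}

Two more lemmas are needed for the proof.

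\begin{lemma}\label{infinite}
If $v_0\in H^1$ is odd and non zero, then $a(t)\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $a$ is bounded. By Lemma \ref{kernel}, $\Psi(t)$ is uniformly bounded. As it increases with $t$, it converges in $L^2$. By \eqref{integrated}, $W(t)$ is then bounded in $L^2$. It is non negative and increases with $t$, so it converges in $L^2$ too.

Hence $\partial_xv(t)$ converges in $L^2$ and, the mean value being zero, $v(t)$ converges in $H^1$. The limit has norm $E>0$. But \eqref{aprime} gives $\int_0^\infty\|v\|_{L^2}^2\,dt<\infty$, so the limit is zero, a contradiction.
\end{proof}

\begin{lemma}\label{layer}
Let $v_0\neq0$ be odd and in $H^s$, $s>\frac32$. Let $T>0$, and set
$$A=a(T),\qquad\ell=\frac1{20\sqrt{AT}}.$$
Suppose that $A\geq4\|v_0'\|_{L^\infty}$, $\ell\leq\frac12$ and $a(4T)\leq2A$. Then
$$v(t,x)\leq-\frac A8\,x\qquad\text{for }T\leq t\leq4T,\quad0\leq x\leq\ell.$$
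\end{lemma}

\begin{proof}
The function $M(t)=\max_{0\leq x\leq\ell}|\partial_xv(t,x)|$ is continuous, and $M(0)\leq A/4$. Let $t\leq4T$ be such that $M\leq5A$ on $[0,t]$. Then $|v|\leq5A\ell$ on $[0,t]\times[0,\ell]$, so that for $0\leq x\leq\ell$,
\begin{equation}\label{smallW}
0\leq W(t,x)\leq50A^2\ell^2T=\frac A8.
\end{equation}
By \eqref{harnack}, one also has $0\leq\Psi(t,x)\leq4A$. Thus \eqref{integrated} gives $M(t)\leq\frac{17}{4}A<5A$. By continuity, $M\leq5A$ and \eqref{smallW} hold on the whole of $[0,4T]$.

If $T\leq t\leq4T$, \eqref{harnack} gives $\Psi(t,x)\geq A/2$, whence
$$\partial_xv(t,x)\leq\frac A4+\frac A8-\frac A2=-\frac A8.$$
It remains to integrate from $0$ to $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
By Lemma \ref{infinite}, the first two hypotheses of Lemma \ref{layer} hold for all $T$ above some $T_0>0$. Take $T\geq T_0$ and call $\Delta=a(4T)-a(T)$.

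Suppose first that $\Delta\leq A$. Then Lemma \ref{layer} applies and, as $AT\ell^2=1/400$,
$$\int_{2T}^{3T}\int_0^\ell v^2\,dx\,dt\geq\frac{TA^2\ell^3}{192}=c_0A\ell,\qquad c_0=\frac1{76800}.$$
Use Lemma \ref{test} with $X=L\ell$ and $L=800C_0/c_0\geq1$. Since $1/(\ell T)=400A\ell$,
$$c_0A\ell\leq C_0L\ell\Delta+\frac{400C_0}{L}A\ell=C_0L\ell\Delta+\frac{c_0}2A\ell.$$
Hence $\Delta\geq\theta A$, where $\theta=c_0/(2C_0L)\in\,]0,1[$ is an absolute constant. This inequality also holds when $\Delta>A$. In both cases,
$$a(4T)\geq(1+\theta)\,a(T)\qquad\text{for all }T\geq T_0.$$
As $a$ is non decreasing, iterating gives $a(t)\geq a(T_0)(t/(4T_0))^\gamma$ for $t\geq T_0$, where $4^\gamma=1+\theta$. Proposition \ref{upper} shows that $\gamma\leq\frac13$.
\end{proof}

\subsection{Optimality of the decay rate}

\begin{proposition}\label{sharp}
Let $\beta\in\,]\frac12,1[$, and let $v_0\in H^1$ be odd with $v_0(x)=x^\beta$ on $[0,\frac12]$. There exists $c>0$ such that for all $T$ large enough,
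$$\int_0^T\|v(t)\|_{L^2}^2\,dt\geq c\,T^{\frac{1-\beta}{1+\beta}}.$$
\end{proposition}

\begin{proof}
Set $\ell=T^{-1/(1+\beta)}$ and take $T$ so large that $\ell\leq\frac12$. By \eqref{aprime}, it is enough to prove that $a(4T)\geq c\ell^{\beta-1}$. One may therefore assume that $a(4T)\leq\ell^{\beta-1}/4$.

For $0\leq t\leq4T$ and $0\leq x\leq\ell$, integrate \eqref{integrated} and use $W\geq0$ together with \eqref{harnack} :
$$v(t,x)\geq x^\beta-2a(4T)\,x\geq\frac12x^\beta.$$
It follows that
$$\int_{2T}^{3T}\int_0^\ell v^2\,dx\,dt\geq\frac{T\ell^{2\beta+1}}{12}=\frac{\ell^\beta}{12}.$$
Since $1/(\ell T)=\ell^\beta$, Lemma \ref{test} with $X=24C_0\ell$ gives
$$\frac{\ell^\beta}{12}\leq24C_0^2\,\ell\,a(4T)+\frac{\ell^\beta}{24},$$
which is the required bound.
\end{proof}

Such data exist for every $\beta\in\,]\frac12,1[$, and $\frac{1-\beta}{1+\beta}$ tends to $\frac13$ when $\beta$ tends to $\frac12$. The proof of Theorem \ref{cascade} is complete.

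\section{Growth of the Sobolev norms}

The derivatives of an odd solution at the origin satisfy a triangular system of differential equations driven by $a$. With a suitable choice of signs, all its quadratic terms are eventually positive, so that each derivative makes the next one grow.

\subsection{Higher derivatives at the origin}

In this subsection, $v_0\neq0$ is odd and belongs to $H^s$ with $s>2k+\frac32$. Thus $v\in\mathcal C^1(\R,\mathcal C^{2k+1})$, and its derivatives of even order at most $2k$ vanish at $x=0$.

\begin{definition}
For $0\leq j\leq k$, call
$$b_j(t)=(-1)^{j+1}\partial_x^{2j+1}v(t,0).$$
Set $Q_0(t)=P(t,0)$ and, for $1\leq j\leq k$,
$$Q_j=\frac12\sum_{p+q=j-1}\binom{2j}{2p+1}b_pb_q.$$
\end{definition}

All the coefficients $\frac12\binom{2j}{2p+1}$ are at least $1$, and $Q_1=b_0^2$. By \eqref{slope}, $b_0=a-v_0'(0)$. For $j\geq1$, apply $\partial_x^{2j-1}$ to $(1-\partial_x^2)\partial_tv=-\frac12\partial_x(v^2)$ and evaluate at $x=0$ with the Leibniz formula. This gives
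\begin{equation}\label{system}
b_0'=Q_0,\qquad b_j'+b_{j-1}'=Q_j\quad(1\leq j\leq k).
\end{equation}

\begin{proposition}\label{higher}
There exists $c>0$ such that $b_j(t)\geq c\,t^{j+(j+1)\gamma}$ for all $0\leq j\leq k$ and all $t$ large enough.
\end{proposition}

\begin{proof}
The bound is proved by induction over $j$, along with the following two statements as $t\to\infty$ :
\begin{enumerate}
\item[(i)] $Q_j$ is eventually positive and $b_j'/Q_j\to1$,
\item[(ii)] if $j\geq1$, then $b_j/b_{j-1}\to\infty$.
\end{enumerate}
For $j=0$, the bound follows from Proposition \ref{power}, and (i) from \eqref{aprime} and \eqref{system}.

Let $j\geq1$ and suppose that everything is known up to the index $j-1$. Then $b_0,\dots,b_{j-1}$ and $Q_j$ are eventually positive. Moreover,
$$Q_{j-1}=o(Q_j).$$
Indeed, for $j=1$, $Q_0$ is bounded by \eqref{aprime}, while $Q_1=b_0^2\to\infty$. For $j\geq2$, each product $b_pb_q$ with $p+q=j-2$ is $o(b_{p+1}b_q)$ by (ii), and $b_{p+1}b_q\leq Q_j$.

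It follows that $b_{j-1}'=o(Q_j)$, and \eqref{system} gives (i). In particular $b_j'/b_{j-1}'\to\infty$. Since $b_{j-1}'$ is eventually positive and $b_{j-1}\to\infty$, an integration in time gives (ii). Finally, for $t$ large,
$$b_j'\geq\frac12Q_j\geq\frac12b_0b_{j-1}\geq c\,t^{j-1+(j+1)\gamma},$$
and another integration gives the bound on $b_j$.
\end{proof}

\subsection{An upper bound for all solutions}

The next estimate requires no symmetry. Its exponent is the one of \cite{Mer}, and a proof is included to cover all mean values and all $s\geq1$. It uses a weight which is constant at low frequencies, as in the upside-down $I$-method, see \cite{Soh}.

\begin{proposition}\label{general}
Let $s\geq1$. There exists $C_s$ such that for all $v_0\in H^s$ and all $t\in\R$,
$$\|v(t)\|_{H^s}\leq C_s(1+E|t|)^{\frac23(s-1)}\|v_0\|_{H^s}.$$
\end{proposition}

\begin{proof}
Call $\hat v_n$ the Fourier coefficients of $v(t)$. For $R\geq1$, set
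$$m(\xi)=\max(1,|\xi|/R)^{s-1},\qquad h(\xi)=\xi\,m(\xi)^2,$$
$$w_n=(1+n^2)^{1/2}m(n)|\hat v_n|,\qquad Y=\sum_nw_n^2.$$
The equation gives, after symmetrization,
$$Y'=\frac i3\sum_{n_1+n_2+n_3=0}\big(h(n_1)+h(n_2)+h(n_3)\big)\,\hat v_{n_1}\hat v_{n_2}\hat v_{n_3}.$$
The sums converge absolutely because $H^s$ is an algebra.

By symmetry, it is enough to consider $|n_1|\geq|n_2|\geq|n_3|$, in which case $|n_2|\geq|n_1|/2$. The symbol vanishes if $|n_1|\leq R$. Otherwise, use that $h$ is odd and Lipschitz on $[-|n_1|,|n_1|]$ with constant $(2s-1)m(n_1)^2$. As $n_2=-(n_1+n_3)$,
$$|h(n_1)+h(n_2)+h(n_3)|\leq2s\,|n_3|\,m(n_1)^2\leq C_s|n_3|\,m(n_1)m(n_2).$$
In this case one also has $|n_1||n_2|\geq\frac12\max(R,|n_3|)^2$. Applying the Cauchy-Schwarz inequality twice,
$$|Y'|\leq C_s\sum_{n_3}\frac{|n_3||\hat v_{n_3}|}{\max(R,|n_3|)^2}\sum_{n_1+n_2=-n_3}w_{n_1}w_{n_2}\leq C_sER^{-3/2}\,Y.$$
Given $t$, choose $R=(1+E|t|)^{2/3}$. Gronwall's lemma yields $Y(t)\leq C_sY(0)$. The result follows, since $Y(0)\leq\|v_0\|_{H^s}^2$ and $\|v(t)\|_{H^s}^2\leq C_sR^{2s-2}Y(t)$.
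\end{proof}

\subsection{Two-sided bounds}

\begin{proof}[Proof of Theorem \ref{main}]
The $H^s$ norms of $u$ and $v$ differ by at most $\sqrt{2\pi}$, so it is enough to deal with $v$. Inequality \eqref{jets} is Proposition \ref{higher}, and the upper bound in \eqref{twosided} is Proposition \ref{general}.

For the lower bound, define $\Lambda(t)\geq1$ by $\|v(t)\|_{H^s}=E\Lambda(t)^{s-1}$. Split the Fourier series at the frequency $\Lambda$. As $s>2k+\frac32$, the Cauchy-Schwarz inequality gives
$$|b_k|\leq\sum_n|n|^{2k+1}|\hat v_n|\leq C\left(\Lambda^{2k+\frac12}\|v\|_{H^1}+\Lambda^{2k+\frac32-s}\|v\|_{H^s}\right)=2CE\Lambda^{2k+\frac12}.$$
By Proposition \ref{higher}, $\Lambda(t)^{2k+1/2}\geq c\,t^{k+(k+1)\gamma}$ for $t$ large. Hence $\Lambda(t)\geq c\,t^{\kappa_k}$, which ends the proof.
\end{proof}

\begin{remark}
Analytic estimates are limited in the same way. Let $u_0$ be smooth and admissible. Suppose that $\|e^{\sigma(t)|\partial_x|}u(t)\|_{L^2}\leq t^B$ for $t$ large, with $0<\sigma(t)\leq1$ and $B$ fixed. Then $|b_k(t)|\leq C_k\,\sigma(t)^{-2k-3/2}\,t^B$ for all $k$. Taking $k$ large in \eqref{jets} gives $\sigma(t)=O(t^{-(1+\gamma)/2+\epsilon})$ for every $\epsilon>0$.
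\end{remark}

\end{document}
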